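\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{Remarks}{Remarks}
\newtheorem*{Remark}{Remark}

\newcommand{\ZA}{\mathcal{Z}}
\newcommand{\EA}{\mathcal{E}}
\newcommand{\TA}{\mathcal{T}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Invariant measures of mean field models with jumps:\\
a short proof of the large deviation principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N$ particles move on a finite set at rates that depend on their
empirical distribution. Borkar and Sundaresan proved a large deviation
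principle for the stationary law of this distribution, allowing the limiting
McKean-Vlasov equation to have several $\omega$-limit sets. We give a short
and self-contained proof under the same hypotheses. Counting jumps yields the
exponential order of the transition probabilities. At large times the
transition matrix is close, on the exponential scale, to a sum of finitely many
matrices of rank one. Splitting it accordingly gives an exact balance equation
on a fixed finite set, which the Markov chain tree theorem solves. The proof
uses no path space large deviation principle, change of measure, or stopping
time. It also gives the exponential order of the stationary mass of every
single state, uniformly in the state.
\end{abstract}

\noindent{\small\emph{AMS subject classifications:} Primary 60F10, 60K35;
secondary 60J27.\\
\emph{Keywords:} Invariant measure, Markov chain tree theorem, McKean-Vlasov
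equation, mean field limit, quasipotential.}

\section{Introduction}

Mean field models of wireless local area networks go back to Bianchi
\cite{Bianchi}. Each of $N$ nodes is a particle whose state counts its failed
transmissions. In the continuous-time model, a particle moves from state $i$
to state $j$ at rate $\lambda_{i,j}(\mu_N(t))$, where $\mu_N(t)$ is the
empirical distribution of all the states. For large $N$ and over bounded time
intervals, $\mu_N$ follows an ordinary differential equation, the
McKean-Vlasov equation. If this equation has several $\omega$-limit sets, it
does not tell us how the stationary mass is shared among them. Borkar and
Sundaresan \cite{BS} settled this on the exponential scale by proving a large
deviation principle for the invariant measure of $\mu_N$.

Their proof has three stages. The first is a large deviation principle on
path space, uniform in the initial condition, which builds on Dawson and
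G\"artner \cite{DG} and L\'eonard \cite{Leonard}. The second is a control
problem, which determines any subsequential rate function from its values on
the limit sets. The third finds those values by adapting the analysis of
Freidlin and Wentzell \cite[Ch.~6]{FW}, with its exit time estimates and its
chain of successive visits to neighborhoods of the limit sets. See
\cite{YS,DSZ} for further developments along these lines.

Alternatives are known for parts of this program. Dupuis, Ramanan and Wu
\cite{DRW} obtain the path space principle for a wider class of models from a
variational representation, and refine it to the probabilities of single
points. Pardoux and Samegni-Kepgnou \cite{PS} treat rates that vanish at the
boundary by a change of measure and an inward contraction of paths. The work
closest to ours is that of Puhalskii \cite{Puh}. Taking the path space
principle as a hypothesis, he dispenses with the embedded chain: he passes to
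subsequential limits in the balance of probability flux across cuts, and shows
that the limiting equations have a unique solution. His attractors are
equilibrium points, so attracting cycles, which \cite{BS} allows, are excluded.

This paper has the following aims.
\begin{enumerate}
\item Prove the two main theorems of \cite{BS} under their original
hypotheses, without assuming any large deviation result. The tools are
Stirling's formula, the Poisson tail bound, and the inequalities of Jensen and
Gronwall.
\item Replace the second and third stages by one deterministic lemma and a few
lines of matrix algebra (Lemmas \ref{lem:long} and \ref{lem:split}).
\item Obtain, with no extra work, a uniform estimate for the mass of each
state.
\end{enumerate}

The idea is that a long path of bounded cost must pass close to a limit set.
A transition from $x$ to $y$ over a long time can therefore be given a label
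$k$, naming a limit set, and the probability of the labelled transition is
roughly a function of $(x,k)$ times a function of $(k,y)$. In the stationary
regime two successive labels have the same law. This one identity determines
the rate function.

Several ingredients are borrowed. The formula for the cost at large times is
that of the Peierls barrier \cite{Mather}; for equilibria it appears in
\cite{Puh}, and see \cite{GH} for its role in weak KAM theory for diffusions.
Attaching labels to transitions is in the spirit of Nummelin's splitting
\cite{Nummelin}. A transition matrix that factors exactly through a small set
is known to reduce to a chain on that set \cite{BF}, and Berglund
\cite{Berglund} approximates metastable chains by kernels of finite rank
using quasistationary distributions. Our counting argument is the method of
types \cite{Csiszar}, combined with the inward contraction of \cite{PS}, whose
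approach builds on work of Dolgoarshinnykh. The facts about trees go back to
\cite[Ch.~6]{FW}. The step that we believe to be new is the derivation of the
Freidlin-Wentzell formula from an approximate factorization, in Lemma
\ref{lem:split}.

Section \ref{sec:model} describes the model and states the results. Section
\ref{sec:finite} states two finite time estimates, and Section
\ref{sec:invariant} deduces the main theorems from them. The two estimates are
proved in Section \ref{sec:proofs}, and the facts about trees in the Appendix.

\section{The model and main results}
\label{sec:model}

Let $\ZA=\{0,\dots,r-1\}$, and let $\EA$ be a set of ordered pairs of distinct
states. Write $\Delta$ for the simplex of probability vectors on $\ZA$, with
the norm $|x|=\max_i|x_i|$. Let $\Delta_N$ consist of the points of $\Delta$
whose coordinates are multiples of $1/N$; there are at most $(N+1)^r$ of them.
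Each edge $e\in\EA$ has a rate $\lambda_e:\Delta\to[0,\infty)$. The standing
assumptions are those of \cite{BS}.
\begin{itemize}
\item[(\textbf{A1})] The directed graph $(\ZA,\EA)$ is strongly connected.
\item[(\textbf{A2})] Each $\lambda_e$ is Lipschitz.
\item[(\textbf{A3})] There is $c>0$ with $\lambda_e\ge c$ on $\Delta$ for every
$e\in\EA$.
\end{itemize}
For $e=(i,j)$ put
\[
 a_e(x)=x_i\lambda_e(x),\qquad v_e=\delta_j-\delta_i,
\]
and fix $\Lambda>0$ with $\sum_e a_e\le\Lambda$ on $\Delta$. The empirical
distribution $\mu_N$ is the Markov chain on $\Delta_N$ that jumps from $x$ to
$x+v_e/N$ at rate $Na_e(x)$. It is irreducible, and we denote its invariant
probability measure by $\wp^{(N)}$. The McKean-Vlasov equation is
\begin{equation}\label{eq:MV}
 \dot\mu=\sum_e a_e(\mu)v_e .
\end{equation}
Its right side is Lipschitz, and it generates a semiflow $\phi_t$ on $\Delta$.
Since $\Delta$ is compact, every $\omega$-limit set $\Omega$ is nonempty and
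satisfies $\phi_t\Omega=\Omega$ for all $t\ge0$.

For $w,a\ge0$ let
\[
 \psi(w,a)=w\log(w/a)-w+a\ \ge0,
\]
with $\psi(0,a)=a$, and $\psi(w,0)=+\infty$ for $w>0$. A \emph{path} on a time
interval is a locally absolutely continuous $\Delta$-valued function $\mu$,
together with locally integrable \emph{fluxes} $w_e\ge0$, such that
$\dot\mu=\sum_e w_ev_e$ almost everywhere. Its \emph{cost} is
\begin{equation}\label{eq:cost}
 J(\mu,w)=\int\sum_e\psi\bigl(w_e(t),a_e(\mu(t))\bigr)\,dt .
\end{equation}
Solutions of \eqref{eq:MV}, with $w_e=a_e(\mu)$, cost nothing. For a compact
$K\subset\Delta$, let $U(K,\xi)$ be the infimum of the costs of paths on
$(-\infty,0]$ such that $\mu(0)=\xi$ and $\mu(t)\to K$ as $t\to-\infty$.

\begin{thm}[{\cite[Th.~2.1]{BS}}]\label{thm:one}
Assume {\rm(\textbf{A1})--(\textbf{A3})}, and suppose that \eqref{eq:MV} has a
globally asymptotically stable equilibrium $\xi_0$. Then $(\wp^{(N)})$ obeys
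the large deviation principle with speed $N$ and good rate function
$s(\xi)=U(\{\xi_0\},\xi)$.
\end{thm}

\begin{Remark}
In \cite{BS} a path is driven by a rate matrix $L(t)$ with entries $l_e(t)$,
$e\in\EA$. The two descriptions agree through $w_e=\mu_il_e$ for $e=(i,j)$.
The equation for $\mu$ then reads $\dot\mu=L^*\mu$, and
\[
 \psi(w_e,a_e(\mu))=\mu_i\lambda_e(\mu)\,
 \tau^*\Bigl(\frac{l_e}{\lambda_e(\mu)}-1\Bigr),
 \qquad \tau^*(u)=(u+1)\log(u+1)-u .
\]
No path of finite cost is lost in either direction. Finite cost forces $w_e=0$
almost everywhere on $\{\mu_i=0\}$, and it makes $w_e$ locally integrable
because $w\le\psi(w,a)+2a$. On setting $\hat\mu(t)=\mu(-t)$, we see that
$U(K,\xi)$ is exactly the infimum over time-reversed paths used in \cite{BS}.
\end{Remark}

We turn to several limit sets. Let $S_T(x,y)$ be the infimum of the costs of
paths on $[0,T]$ from $x$ to $y$, and define the quasipotential
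\[
 V(x,y)=\inf_{T>0}S_T(x,y).
\]
Constant paths give $V(x,x)=0$, and concatenation gives
$V(x,z)\le V(x,y)+V(y,z)$. Write $x\sim y$ if $V(x,y)=V(y,x)=0$.
\begin{itemize}
\item[(\textbf{B})] There are nonempty compact sets
$K_1,\dots,K_l\subset\Delta$ such that
\begin{enumerate}
\item any two points of the same $K_k$ are equivalent;
\item no point of $K_k$ is equivalent to a point outside $K_k$;
\item each $\omega$-limit set of \eqref{eq:MV} lies in some $K_k$.
\end{enumerate}
\end{itemize}
By the triangle inequality, $V(x,y)$ does not change when either argument
moves within one $K_k$. So we may write $V(x,K_k)$, $V(K_k,y)$ and
$V_{jk}=V(K_j,K_k)$. Let $\GG\{k\}$ be the set of trees on $\{1,\dots,l\}$
directed towards $k$. In such a tree no arrow leaves $k$, exactly one arrow
leaves each other vertex, and following the arrows always leads to $k$. Put
\begin{equation}\label{eq:W}
 W_k=\min_{G\in\GG\{k\}}\sum_{(i,j)\in G}V_{ij},\qquad
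 s_k=W_k-\min_jW_j .
\end{equation}

\begin{thm}\label{thm:many}
Assume {\rm(\textbf{A1})--(\textbf{A3})} and {\rm(\textbf{B})}. Then
$(\wp^{(N)})$ obeys the large deviation principle with speed $N$ and good rate
function
\begin{equation}\label{eq:s}
 s(\xi)=\min_k\,[\,s_k+U(K_k,\xi)\,].
\end{equation}
Moreover, $s$ is continuous, and
\begin{equation}\label{eq:local}
 \lim_{N\to\infty}\ \max_{\xi\in\Delta_N}
 \Bigl|\frac1N\log\wp^{(N)}(\xi)+s(\xi)\Bigr|=0 .
\end{equation}
\end{thm}

\begin{Remarks}
1. The first assertion is \cite[Th.~2.2]{BS}. We shall deduce it from the
stronger statement \eqref{eq:local}.

2. The proof never uses part 2 of (\textbf{B}). Theorem \ref{thm:one} will
therefore be a special case.

3. Assumption (\textbf{B}) allows sets $K_k$ that contain no $\omega$-limit
set. We call $K_k$ \emph{essential} if it does contain one. The other sets
turn out to have no effect on $s$.
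\end{Remarks}

\section{Transition probabilities over a finite time duration}
\label{sec:finite}

Let $P^N_t$ be the transition matrix of $\mu_N$ over time $t>0$, and put
\[
 S^N_t(x,y)=-\frac1N\log P^N_t(x,y),\qquad x,y\in\Delta_N .
\]
Let $D$ stand for either $S$ on $\Delta$ or $S^N$ on $\Delta_N$. By
concatenation in the first case and the Markov property in the second,
\begin{equation}\label{eq:subadd}
 D_{t+t'}(x,z)\le D_t(x,y)+D_{t'}(y,z).
\end{equation}
Short moves are cheap, with the same bound in both cases.

\begin{lemma}\label{lem:short}
For $D=S$ and for $D=S^N$, and for all $t>0$, $x$ and $y$,
\[
 D_t(x,y)\le\Lambda t+r^2|x-y|\log^+\frac{r^2}{ct}.
\]
\end{lemma}

\begin{proof}
See Section \ref{sec:proof-short}.
\end{proof}

Taking $t=|x-y|$ shows that $V(x,y)\to0$ uniformly as $|x-y|\to0$. By the
triangle inequality, $V$ is continuous on $\Delta\times\Delta$.

\begin{thm}\label{thm:kernel}
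For every $T>0$, the function $S_T$ is continuous on $\Delta\times\Delta$, and
\[
 \lim_{N\to\infty}\ \max_{x,y\in\Delta_N}|S^N_T(x,y)-S_T(x,y)|=0 .
\]
\end{thm}

\begin{proof}
See Section \ref{sec:proof-kernel}.
\end{proof}

\begin{Remark}
These estimates are known in substance; compare \cite[Lem.~3.2 and 3.3]{BS} and
the locally uniform large deviation principle of \cite{DRW}. We prove them
directly and use neither reference.
\end{Remark}

\section{Invariant measure: A splitting approach}
\label{sec:invariant}

In this section we assume parts 1 and 3 of (\textbf{B}). Define the continuous
functions
\[
 H(x,y)=\min_k\,[V(x,K_k)+V(K_k,y)],\qquad
 \bar s(y)=\min_k\,[s_k+V(K_k,y)].
\]
The argument runs as follows.
\begin{itemize}
\item When all the $K_k$ are essential, Lemma \ref{lem:long} identifies $H$ as
the cost at large times. It provides a stochastic matrix of order $\ee^{-NH}$
that preserves $\wp^{(N)}$.
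\item Lemma \ref{lem:split} splits this matrix into $l$ pieces and concludes
that $\wp^{(N)}$ has order $\ee^{-N\bar s}$.
\item Section \ref{sec:general} discards the inessential sets and checks that
$\bar s=s$.
\end{itemize}

\subsection{Invariant measure: All sets essential}

\begin{lemma}\label{lem:long}
Suppose that every $K_k$ is essential. For each $\eps>0$ there is a finite set
$\TA\subset(0,\infty)$ such that $|\min_{T\in\TA}S_T-H|\le\eps$ on
$\Delta\times\Delta$.
\end{lemma}

\begin{proof}
We first show that there is $T_0>0$ such that $S_T\ge H-\eps$ for all
$T\ge T_0$. If not, there are paths $(\mu^n,w^n)$ from $x_n$ to $y_n$, of
duration at least $n^2$ and cost less than $H(x_n,y_n)-\eps$. The $n$th path
has a time window $[t_n,t_n+n]$ whose cost $J_n$ is at most $(\max H)/n$. Pass
to a subsequence along which $x_n\to x$, $y_n\to y$ and $\mu^n(t_n)\to z$.

The inequality $\log u\le u-1$ at $u=\sqrt{a/w}$ gives
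$\psi(w,a)\ge(\sqrt w-\sqrt a)^2$, and hence $|w-a|\le\psi+2\sqrt{a\psi}$. So
for fixed $t$, by the Cauchy-Schwarz inequality,
\[
 \int_{t_n}^{t_n+t}\sum_e|w^n_e-a_e(\mu^n)|
 \le J_n+2\sqrt{\Lambda tJ_n}\longrightarrow0 .
\]
Gronwall's inequality now gives $\mu^n(t_n+t)\to\phi_tz$. Cutting the $n$th
path at time $t_n+t$ and letting $n\to\infty$, we get
\[
 V(x,\phi_tz)+V(\phi_tz,y)\le H(x,y)-\eps\qquad\text{for every }t\ge0.
\]
But $\phi_tz$ accumulates at a point of some $K_k$, and there the left side is
at least $H(x,y)$. This contradiction proves that $T_0$ exists.

Next fix $(x,y)$. Let $k$ attain the minimum in $H(x,y)$, and take $z$ in an
$\omega$-limit set inside $K_k$, so that $\phi_{T_0}z\in K_k$. Go from $x$ to
$z$ almost optimally, follow \eqref{eq:MV} for time $T_0$, and go from
$\phi_{T_0}z$ to $y$ almost optimally. This shows that $S_T(x,y)<H(x,y)+\eps$
for some $T\ge T_0$. Thus the open sets $\{S_T<H+\eps\}$, $T\ge T_0$, cover
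$\Delta\times\Delta$. A finite subcover gives $\TA$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:split}
Suppose that every $K_k$ is essential. Then \eqref{eq:local} holds with
$\bar s$ in place of $s$.
\end{lemma}

\begin{proof}
Fix $\eps>0$. For positive quantities, write $f\approx g$ if
$|\log(f/g)|\le\kappa\eps N$ for all large $N$, uniformly in any arguments from
$\Delta_N$, where $\kappa$ depends only on $l$. Two such relations can be
multiplied or divided, and a relation can be summed over its arguments. A sum
of polynomially many terms is $\approx$ its largest term. Put
\[
 \alpha_k(x)=\ee^{-NV(x,K_k)},\qquad \beta_k(y)=\ee^{-NV(K_k,y)} .
\]
The continuous functions $V(K_j,\cdot)$ and $V(K_j,\cdot)+V(\cdot,K_k)$ have
minima $0$ and $V_{jk}$, both attained on $K_j$. Therefore
\begin{equation}\label{eq:sums}
 \sum_{y\in\Delta_N}\beta_j(y)\approx1,\qquad
 \sum_{y\in\Delta_N}\beta_j(y)\alpha_k(y)\approx\ee^{-NV_{jk}} .
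\end{equation}

Take $\TA$ from Lemma \ref{lem:long}, and let
$Q=|\TA|^{-1}\sum_{T\in\TA}P^N_T$. Regard $\wp=\wp^{(N)}$ as a row vector, and
let $\one$ be the column vector of ones. Then $\wp Q=\wp$ and $Q\one=\one$. By
Theorem \ref{thm:kernel},
\[
 Q(x,y)\approx\ee^{-NH(x,y)}\approx\sum_k\alpha_k(x)\beta_k(y).
\]
We split $Q$ exactly as $Q=Q_1+\dots+Q_l$, where
\begin{equation}\label{eq:split}
 Q_k(x,y)=Q(x,y)\,\frac{\alpha_k(x)\beta_k(y)}{\sum_j\alpha_j(x)\beta_j(y)}
 \approx\alpha_k(x)\beta_k(y).
\end{equation}
Define
\[
 \nu_j=\wp Q_j\one,\qquad p_{jk}=\frac{\wp Q_jQ_k\one}{\nu_j}.
\]
From $\wp Q=\wp$ and $Q\one=\one$ we get the exact identities
\[
 \sum_j\nu_j=1,\qquad \sum_kp_{jk}=1,\qquad \sum_j\nu_jp_{jk}=\nu_k .
\]
So $\nu$ is the invariant probability vector of the positive $l\times l$
stochastic matrix $p$.

We now estimate $p$. By \eqref{eq:split},
$(\wp Q_j)(y)\approx\beta_j(y)\sum_x\wp(x)\alpha_j(x)$. Summing over $y$ and
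using \eqref{eq:sums} gives $\nu_j\approx\sum_x\wp(x)\alpha_j(x)$. Hence
\begin{equation}\label{eq:piece}
 (\wp Q_j)(y)\approx\nu_j\beta_j(y).
\end{equation}
Likewise $(Q_k\one)(y)\approx\alpha_k(y)$. Multiply these two relations, sum
over $y$, and use \eqref{eq:sums} again. The result is
$p_{jk}\approx\ee^{-NV_{jk}}$.

By the Markov chain tree theorem (Lemma \ref{lem:tree}), $\nu_k$ is
proportional to
\[
 \sum_{G\in\GG\{k\}}\ \prod_{(i,j)\in G}p_{ij}\approx\ee^{-NW_k},
\]
and so $\nu_k\approx\ee^{-Ns_k}$. Finally, by \eqref{eq:piece},
\[
 \wp(y)=\sum_k(\wp Q_k)(y)\approx\sum_k\ee^{-N[s_k+V(K_k,y)]}
 \approx\ee^{-N\bar s(y)} .
\]
Since $\eps$ is arbitrary and $\kappa$ depends only on $l$, the lemma follows.
\end{proof}

\begin{Remark}
The number $\nu_jp_{jk}$ is the stationary probability that two successive
$Q$-steps carry the labels $j$ and $k$. The labels need not form a Markov
chain. Their purpose is to let us apply the tree theorem on $l$ vertices. On
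$\Delta_N$ itself, each tree would have $|\Delta_N|-1$ arrows, and the error
$\eps$ would be multiplied by that number.
\end{Remark}

\subsection{Invariant measure: The general case}
\label{sec:general}

\begin{proof}[Proof of Theorem \ref{thm:many}]
Suppose that $K_j$ is not essential, and take $x\in K_j$. The $\omega$-limit
set of $x$ lies in some $K_{j'}$ with $j'\ne j$. Since $V(x,\phi_tx)=0$ for all
$t$, continuity gives $V_{jj'}=0$. By Lemma \ref{lem:delete}, removing $K_j$
from the list leaves the other $W_k$ unchanged, and $W_j\ge W_i+V_{ij}$ for
some $i\ne j$. The latter implies $W_j\ge W_i$ and
$W_j+V(K_j,\cdot)\ge W_i+V(K_i,\cdot)$. So the removal changes neither the
remaining $s_k$ nor $\bar s$. It also preserves parts 1 and 3 of (\textbf{B}).
Removing the inessential sets one at a time, we obtain
\begin{equation}\label{eq:ess}
 \bar s(\xi)=\min_{k:\,K_k\text{ essential}}[\,s_k+V(K_k,\xi)\,],
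\end{equation}
and Lemma \ref{lem:split} gives \eqref{eq:local} for $\bar s$.

We next show that $s=\bar s$. A path admitted in $U(K_k,\xi)$ costs at least
$V(\mu(-t),\xi)$ for every $t>0$. Letting $t\to\infty$ gives
$U(K_k,\xi)\ge V(K_k,\xi)$, so $s\ge\bar s$. Conversely, let $K_k$ contain an
$\omega$-limit set $\Omega$, and take $z\in\Omega$. As $\phi_1\Omega=\Omega$,
there is a solution of \eqref{eq:MV} on $(-\infty,0]$ that stays in $\Omega$
and ends at $z$. It costs nothing. Appending an almost optimal path from $z$ to
$\xi$ and shifting time shows that $U(K_k,\xi)\le V(K_k,\xi)$. By
\eqref{eq:ess}, $s\le\bar s$.

Thus \eqref{eq:local} holds and $s$ is continuous. Its level sets are compact
because $\Delta$ is. For a closed set $F$, \eqref{eq:local} gives
\[
 \wp^{(N)}(F)\le(N+1)^r\exp\{-N\inf_Fs+o(N)\}.
\]
For an open set $O$ and $\xi\in O$, choose $\xi_N\in\Delta_N$ with
$\xi_N\to\xi$. For large $N$,
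\[
 \wp^{(N)}(O)\ge\wp^{(N)}(\xi_N)=\exp\{-Ns(\xi)+o(N)\}.
\]
These are the two large deviation bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Parts 1 and 3 of (\textbf{B}) hold with $l=1$ and $K_1=\{\xi_0\}$, and then
$s_1=0$. The preceding proof applies.
\end{proof}

\section{Proofs of Lemma \ref{lem:short} and Theorem \ref{thm:kernel}}
\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:short}}
\label{sec:proof-short}

First let $y=x+\theta v_e$, where $e=(i,j)$ and $0\le\theta\le x_i$. We claim
that
\begin{equation}\label{eq:move}
 D_t(x,y)\le\Lambda t+\theta\log\frac1{ct}.
\end{equation}
For $D=S^N$, put $n=N\theta$. The probability of making $n$ jumps along $e$
and no other jump during $[0,t]$ is at least
\[
 \ee^{-N\Lambda t}\,\frac{t^n}{n!}\prod_{k=0}^{n-1}c\,(Nx_i-k)
 \ \ge\ \ee^{-N\Lambda t}(ct)^n .
\]
For $D=S$, use the constant flux $\theta/t$ on $e$ and no flux elsewhere. Then
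$a_e(\mu(u))\ge c\theta(t-u)/t$, so the cost is at most
\[
 \Lambda t+\frac\theta t\int_0^t\Bigl(\log\frac1{c(t-u)}-1\Bigr)du
 =\Lambda t+\theta\log\frac1{ct}.
\]
This proves \eqref{eq:move}.

For general $x$ and $y$, repeatedly transfer mass from a coordinate that is
above its value in $y$ to one that is below, until one of the two is correct.
At most $r$ transfers are needed, each of mass at most $|x-y|$. By
(\textbf{A1}), each can be carried along at most $r$ edges in succession. All
intermediate points lie in $\Delta$, and in $\Delta_N$ if $x$ and $y$ do. Add
moves with $\theta=0$ to make $r^2$ moves in all, give each the time $t/r^2$,
and apply \eqref{eq:move} and \eqref{eq:subadd}. \qed

\subsection{Proof of Theorem \ref{thm:kernel}}
\label{sec:proof-kernel}

Let $N\to\infty$ along any subsequence, and let $x_N,y_N\in\Delta_N$ converge
to $x,y$. It is enough to prove that
\begin{equation}\label{eq:seq}
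 S^N_T(x_N,y_N)\longrightarrow S_T(x,y).
\end{equation}
Indeed, suppose that $(x^n,y^n)\to(x,y)$ in $\Delta\times\Delta$. By
\eqref{eq:seq} we can choose $N_1<N_2<\cdots$ and pairs in
$\Delta_{N_n}\times\Delta_{N_n}$, within $1/n$ of $(x^n,y^n)$, at which
$S^{N_n}_T$ is within $1/n$ of $S_T(x^n,y^n)$. A second use of \eqref{eq:seq}
gives $S_T(x^n,y^n)\to S_T(x,y)$. So $S_T$ is continuous, and uniform
convergence follows from \eqref{eq:seq} by compactness.

Below, $C$ denotes constants that depend only on $r$ and the rates.

\medskip
\emph{Step 1: Contracting a path.} The rates $a_e$ may vanish on the boundary
of $\Delta$, so we move paths inward. Fix $\eta\in(0,1/2)$, put
$\rho=\eta/(3r)$, and for $z\in\Delta$ define $z^\eta\in\Delta$ by
\[
 z^\eta_i=(1-\eta)z_i+\eta/r .
\]
If $z,z'\in\Delta$ and $|z'-z^\eta|\le3\rho$, then $z'_i\ge(1-\eta)z_i$ for all
$i$, and $|z'-z|\le2\eta$. Since $a_e$ and $\log\lambda_e$ are Lipschitz, it
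follows that $a_e(z')\le a_e(z)+C\eta$ and $a_e(z)\le\ee^{C\eta}a_e(z')$. Hence,
for all $w\ge0$,
\begin{equation}\label{eq:compare}
 \psi(w,a_e(z'))\le\psi(w,a_e(z))+C\eta(1+w)
 \qquad\text{whenever }|z'-z^\eta|\le3\rho .
\end{equation}

The \emph{contraction} of a path $(\mu,w)$ on $[0,T]$ has position
$\mu(t)^\eta$ and flux $w(t)$ at time $(1-\eta)t$. Space and time shrink by the
same factor, so this is a path on $[0,(1-\eta)T]$. The time saved will be used
to correct the two endpoints. By Lemma \ref{lem:short}, for $D=S$ and $D=S^N$,
\begin{equation}\label{eq:ends}
 D_{\eta T/2}(z,z')\le\gamma(\eta)\qquad\text{whenever }|z-z'|\le2\eta,
\end{equation}
where $\gamma(\eta)$ does not depend on $N$ and tends to $0$ with $\eta$.

\medskip
\emph{Step 2: Counting jumps.} Start the chain at $z\in\Delta_N$ and fix $h>0$.
Let $n_e=Nhw_e$ be nonnegative integers with sum $n\le\rho N$. Let $\Pi$ be the
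probability of making exactly $n_e$ jumps along each edge $e$ during $[0,h]$.
On this event the chain stays in $\{z'\in\Delta:|z'-z|\le\rho\}$. Let $a_e^-$
and $a_e^+$ be the minimum and maximum of $a_e$ on that set, so that
$a^+_e-a^-_e\le C\eta$.

The jumps can be ordered in $n!/\prod_en_e!$ ways, and their times range over a
set of volume $h^n/n!$. The density of a given history is the product of the
rates of its jumps, multiplied by $\exp\{-N\int_0^h\sum_ea_e(\mu_N)\,dt\}$. So
\[
 \prod_e\frac{(Nha^-_e)^{n_e}}{n_e!}\,\ee^{-Nha^+_e}\ \le\ \Pi\ \le\
 \prod_e\frac{(Nha^+_e)^{n_e}}{n_e!}\,\ee^{-Nha^-_e}.
\]
(If some ordering would leave $\Delta$, it uses an edge with $a^-_e=0$, and the
lower bound is trivial.) Stirling's formula turns this into
\begin{equation}\label{eq:block}
 h\sum_e\psi(w_e,a^+_e)-C\eta h\ \le\ -\frac1N\log\Pi\ \le\
 h\sum_e\psi(w_e,a^-_e)+C\eta h+\frac{C\log(N+1)}N .
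\end{equation}
If we prescribe the counts on $m$ consecutive time intervals, they determine
the states at the ends of the intervals. By the Markov property, the
probability of such an \emph{array} of counts is a product of $m$ factors of
the form $\Pi$.

\medskip
\emph{Step 3: From an array to a path.} By Lemma \ref{lem:short},
$M=1+\sup_NS^N_T(x_N,y_N)$ is finite. The number of jumps in an interval of
length $t$ is dominated by a Poisson variable of mean $N\Lambda t$, so it
exceeds $bN$ with probability at most $(3\Lambda t/b)^{bN}$. Choose $B$,
independently of $\eta$, and then an integer $m$, such that with $h=T/m$
\[
 (3\Lambda T/B)^B\le\ee^{-M},\qquad (3\Lambda h/\rho)^\rho\le\ee^{-M}.
\]
Divide $[0,T]$ into $m$ intervals of length $h$. Outside an event of
probability at most $(m+1)\ee^{-NM}$, there are at most $BN$ jumps in all and
at most $\rho N$ in each interval. For large $N$ the excluded probability is
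less than $\frac12P^N_T(x_N,y_N)$. At most $(N+1)^{m|\EA|}$ arrays obey these
bounds. Hence one of them leads from $x_N$ to $y_N$ and has probability at
least
\[
 \tfrac12(N+1)^{-m|\EA|}P^N_T(x_N,y_N).
\]
Let $(\mu,w)$ be the polygonal path from $x_N$ to $y_N$ whose fluxes on each
interval are the counts of this array divided by $Nh$. It stays in $\Delta$ by
convexity, and $\int_0^T\sum_ew_e\,dt\le B$.

On each interval, $\mu(t)$ is within $2\rho$ of a point $z$ at which $a^+_e$ is
attained. Apply \eqref{eq:compare} with this $z$ and $z'=\mu(t)^\eta$, and then
the left inequality of \eqref{eq:block}. This gives
\[
 \int_0^T\sum_e\psi\bigl(w_e,a_e(\mu^\eta)\bigr)\,dt
 \le S^N_T(x_N,y_N)+C\eta(T+B)+o(1).
\]
The left side is at least the cost of the contracted path, which joins
$x_N^\eta$ to $y_N^\eta$ in time $(1-\eta)T$. Join $x$ to $x_N^\eta$ and
$y_N^\eta$ to $y$ by \eqref{eq:ends}. We obtain
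\[
 S_T(x,y)\le\liminf_NS^N_T(x_N,y_N)+C\eta(T+B)+2\gamma(\eta).
\]
Letting $\eta\to0$ proves one half of \eqref{eq:seq}.

\medskip
\emph{Step 4: From a path to an array.} Let $(\mu,w)$ be any path of finite
cost from $x$ to $y$ on $[0,T]$, and now put $B=\int_0^T\sum_ew_e\,dt$. Divide
$[0,T]$ into equal intervals $I_1,\dots,I_m$, so short that
$\int_{I_k}\sum_ew_e\,dt\le\rho$ for every $k$. Let $\bar w^k_e$ be the average
of $w_e$ over $I_k$, and put $h=(1-\eta)T/m$.

Start the chain at points $x'_N\in\Delta_N$ with $x'_N\to x^\eta$. Prescribe
$\lfloor Nh\bar w^k_e\rfloor$ jumps along $e$ during the $k$th interval of
length $h$. The prescribed state at time $kh$ converges to $\mu(kT/m)^\eta$,
whose coordinates are all at least $3\rho$. So for large $N$ these states lie
in $\Delta_N$, and $a^-_e\ge c\rho$ on every interval. In particular, dropping
the integer parts changes the right side of \eqref{eq:block} by $o(1)$. The
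final state $y'_N$ converges to $y^\eta$.

A point $z'$ at which $a^-_e$ is attained for the $k$th interval satisfies
$|z'-\mu(t)^\eta|\le2\rho+o(1)$ for all $t\in I_k$. For large $N$, Jensen's
inequality and \eqref{eq:compare} with $z=\mu(t)$ therefore give
\[
 h\,\psi(\bar w^k_e,a^-_e)\le\int_{I_k}\psi(w_e,a^-_e)\,dt
 \le\int_{I_k}\bigl[\psi(w_e,a_e(\mu))+C\eta(1+w_e)\bigr]dt .
\]
Sum over $e$ and $k$, and use the right inequality of \eqref{eq:block}:
\[
 S^N_{(1-\eta)T}(x'_N,y'_N)\le J(\mu,w)+C\eta(T+B)+o(1).
\]
Join $x_N$ to $x'_N$ and $y'_N$ to $y_N$ by \eqref{eq:ends}. We obtain
\[
 \limsup_NS^N_T(x_N,y_N)\le J(\mu,w)+C\eta(T+B)+2\gamma(\eta).
\]
Let $\eta\to0$ and take the infimum over $(\mu,w)$. This proves the other half
of \eqref{eq:seq}. \qed

\appendix
\section{Two facts about trees}

The first fact is the Markov chain tree theorem. We include its classical
proof.

\begin{lemma}[{\cite[Ch.~6, Lem.~3.1]{FW}}]\label{lem:tree}
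The invariant probability vector of a positive stochastic matrix $p$ on
$\{1,\dots,l\}$ is proportional to
$q_k=\sum_{G\in\GG\{k\}}\prod_{(i,j)\in G}p_{ij}$.
\end{lemma}

\begin{proof}
Fix $k$. Consider the graphs in which each vertex sends one arrow to another
vertex, and which have exactly one cycle, passing through $k$. Weight each
graph by the product of the $p_{ij}$ over its arrows. Removing the arrow that
leaves $k$ shows that the total weight is $q_k\sum_{j\ne k}p_{kj}$. Removing
instead the arrow of the cycle that enters $k$ shows that it is
$\sum_{j\ne k}q_jp_{jk}$. Hence $qp=q$. Since $p$ is positive, its invariant
vector is unique up to a factor.
\end{proof}

The second fact is a version of the removal of unstable sets in
\cite[Ch.~6, Sec.~4]{FW}. It is needed only when some $K_j$ is inessential.

\begin{lemma}\label{lem:delete}
Suppose that $V_{jj'}=0$ for some $j'\ne j$. Let $W'_k$ be defined as in
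\eqref{eq:W}, but with the vertex $j$ omitted. Then $W'_k=W_k$ for all
$k\ne j$, and $W_j\ge W_i+V_{ij}$ for some $i\ne j$.
\end{lemma}

\begin{proof}
Let $k\ne j$. Adding the arrow $j\to j'$ to a tree that omits $j$ shows that
$W_k\le W'_k$. Conversely, take an optimal tree in $\GG\{k\}$. If the route
from $j'$ to $k$ passes through $j$, say by $i\to j\to i'$, replace these two
arrows by $i\to i'$. Otherwise delete the arrow that leaves $j$. In both cases
$j'$ now leads to $k$ without visiting $j$. Redirect to $j'$ every arrow that
still enters $j$. The result is a tree directed towards $k$ that omits $j$. By
the triangle inequality and $V_{jj'}=0$, its cost is at most $W_k$. So
$W'_k\le W_k$.

Now take an optimal tree in $\GG\{j\}$, and let $i\to j$ be the last arrow on
the route from $j'$ to $j$. Replace it by $j\to j'$. Every vertex then leads to
$i$, so we have a tree in $\GG\{i\}$ of cost $W_j-V_{ij}$.
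\end{proof}

\end{document}
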